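\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Full-contrast coherent oscillations in association of dimers from a thermal gas at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coherent oscillations in the number of dimers associated from a thermal gas have been observed for about two periods, after which thermal averaging removes them.
We show that temperature sets no limit on their contrast or duration.
In the zero-range model, and without the rotating-wave approximation, we construct two weak and slow modulation pulses for which the conversion efficiency oscillates with the pulse delay between zero and the largest value allowed by unitarity.
This holds to any prescribed accuracy, at any temperature and over any finite window of delays.
A pulse length proportional to the larger of that window and $\hbar/k_BT$ is sufficient.
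We prove that it is also necessary, whatever the shape and strength of the pulses.
For an explicit family of pulses the limiting signal is obtained in closed form.
\end{abstract}

\maketitle

A discrete level that exchanges population with a thermally occupied continuum normally shows little interference, because each continuum energy accumulates its own phase.
The association of weakly bound dimers by a modulated magnetic field is a clean example.
Damped oscillations of the conversion efficiency appeared in the first experiment of this kind~\cite{Thompson}, and calculations showed how the thermal distribution dephases them~\cite{Hanna}.

Giannakeas \emph{et al.}~\cite{Giannakeas} predicted that St\"uckelberg fringes partly survive the thermal average, and Elbaz \emph{et al.}~\cite{Elbaz} observed them in $^7$Li.
That scheme uses one strong pulse, with edges that are fast on the thermal time scale and a light shift well above $k_BT$.
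About two periods were resolved.
In the analytical model of Ref.~\cite{Giannakeas} the contrast after a time $\tau$ is at most $[1+(k_BT\tau/\hbar)^2]^{-1/4}$, and Ref.~\cite{Elbaz} points to colder samples as the way to raise it.
Here we show theoretically that no cooling is needed.
Two suitably shaped pulses give fringes whose visibility and amplitude both approach their largest possible values, for as long as desired.
We also determine, up to a constant factor, the pulse length that this requires.

The mechanism is best described in terms of a vacancy.
Within an energy band much narrower than $k_BT$ above threshold, all states of the relative motion have the same occupation, while the dimer state is empty.
A drive that mixes the dimer only with this band moves one empty state through a uniformly occupied set of states.
The vacancy is a pure state, so nothing is left to average over.
The first pulse splits it equally between the dimer and a very large wave packet that is almost at rest.
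The two parts acquire a relative phase in the dark, and the second pulse recombines them.
Restricting the process to a narrow band costs no signal, because the yield is fixed by the occupation per state.

Several ingredients come from earlier work.
Two-pulse interferometry has been performed between atoms and dimers in a condensate~\cite{Donley} and between dimers and trimers in a thermal gas~\cite{Yudkin}, and it has been modeled for thermal gases including the free-atom arm~\cite{Bougas}.
The idea of deriving a pulse from the wave packet it should emit, and of absorbing that packet with the mirrored pulse, is taken from cavity quantum electrodynamics~\cite{Cirac}.
Recapture at a threshold is known to be governed by the overlap of a packet with its time reverse; when a bound state slowly touches threshold, with $1/a$ quadratic in time, at most about $38\%$ returns~\cite{Sokolovski,Azizi}.
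Finally, a steady weak modulation is known to act as a narrow scattering resonance~\cite{Smith,Sykes}.
Our contributions are the pulse pair that makes the thermal signal ideal, the proof that it does so in the full time-dependent problem, and the matching bounds for arbitrary pulses.

We use the zero-range model of Ref.~\cite{Elbaz}.
Lengths are measured in units of the undriven scattering length $a_{\rm bare}>0$, energies in units of the binding energy $E_b=\hbar^2/ma_{\rm bare}^2$, and times in units of $\hbar/E_b$.
The thermal time $\hbar/k_BT$ then equals $\beta=E_b/k_BT$.
The reduced radial wave function of a pair obeys
\begin{equation}
i\partial_tu=-\partial_r^2u,\qquad u(0,t)=-a(t)\,\partial_ru(0,t).
\label{eq:model}
\end{equation}
At $a=1$ the Hamiltonian $H$ has continuum states $|E\rangle$ and one bound state, $d(r)=\sqrt2e^{-r}$, of energy $-1$.
To leading order in the density $n$, a sequence with propagator $U$ has the conversion efficiency~\cite{Hanna,Giannakeas,Elbaz}
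\begin{equation}
\frac{2N_m}{N}=2n\lambda_T^3\,P,\qquad
P=\int_0^\infty dE\,e^{-\beta E}\,|\langle d|U|E\rangle|^2,
\label{eq:P}
\end{equation}
where $\lambda_T=h/\sqrt{\pi mk_BT}$.
Unitarity gives $0\le P\le1$, which is the familiar limit set by the phase-space density~\cite{Ketterle}.
We consider two fixed pulses of length $L$, separated by a variable dark time $\tau$ during which $a=1$.
All proofs are in the Supplemental Material.

\textbf{Result 1.}
\emph{For every $\delta>0$ there is a constant $C_\delta$ with the following property.
For any $\beta>0$, any $\tau_{\max}$ and any $L\ge C_\delta\max(1,\beta,\tau_{\max})$, there are two pulses of length $L$ such that}
\begin{equation}
\left|P(\tau)-\sin^2(\tau/2)\right|\le\delta\qquad\text{for all }0\le\tau\le\tau_{\max}.
\label{eq:main}
\end{equation}
\emph{Their envelopes are fixed continuous functions of $t/L$ that vanish at both ends, and the modulation depth is proportional to $L^{-1/4}$.}

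In ordinary units the signal is $2n\lambda_T^3\sin^2(E_b\tau/2\hbar)$.
As $L$ grows, the edges become arbitrarily slow and the light shift arbitrarily small.
The two conditions of the single-pulse scheme are therefore not conditions for coherent association as such.

The entrance pulse is built from a small parameter $\epsilon$, a slow time $s=\epsilon^4t\in[-S,0]$, a complex envelope $g(s)$ and a real detuning $D(s)$:
\begin{equation}
\begin{split}
a(t)&=1+\alpha+y\,e^{-it}+y^*e^{it},\qquad y=\epsilon\,g(s)/\sqrt2,\\
\alpha&=A_2|y|^2+A_2^2(A_3-A_2)|y|^4+\tfrac12\epsilon^4D(s),\qquad A_l=\frac1{1-l^{-1/2}}.
\end{split}
\label{eq:pulse}
\end{equation}
Its length is $L=S/\epsilon^4$.
The first two terms of $\alpha$ cancel the light shift and keep the dressed dimer at threshold.
The exit pulse is the mirror image of the entrance pulse in time.

For $\epsilon\to0$ the wave function takes the form $u\simeq c(s)e^{it}d(r)+\epsilon\,v(x,s)$ with $x=\epsilon^2r$, where
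\begin{equation}
i\partial_sv=-\partial_x^2v,\qquad v(0,s)=g\,c,\qquad i\partial_sc=D\,c-g^*\partial_xv(0,s).
\label{eq:env}
\end{equation}
These envelope equations conserve $|c|^2+\|v\|^2$, and they can be inverted.
Take any smooth solution $v$ of the first equation with $\|v\|<1$, and set
\begin{equation}
c=\sqrt{1-\|v\|^2},\qquad g=\frac{v(0,s)}{c},\qquad
D=\frac{{\rm Re}[v^*\partial_xv]_{x=0}}{c^2}.
\label{eq:inverse}
\end{equation}
The second equation then holds by definition.
After multiplication by $c$, the real part of the third is the definition of $D$, and its imaginary part is the flux identity $\partial_s\|v\|^2=2\,{\rm Im}[v^*\partial_xv]_{x=0}$.

Let $v_0=v(\cdot,0)$, and let $H_0=-\partial_x^2$ with a node at $x=0$.
The thermally averaged signal of the pulses (\ref{eq:pulse}), (\ref{eq:inverse}) is
\begin{equation}
P(\tau)\simeq1-\left|c(0)^2e^{i\tau}+\int_0^\infty v_0\,e^{-iH_0\sigma}v_0\,dx\right|^2,\qquad\sigma=\epsilon^4\tau.
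\label{eq:signal}
\end{equation}
The error is at most $4\sqrt2\,\|v(\cdot,-S)\|+o(1)$.
Here $o(1)$ tends to zero with $\epsilon^4\max(1,\beta)$, uniformly for bounded $\sigma$.
Temperature has dropped out of Eq.~(\ref{eq:signal}), and the only damping left is the spreading of the packet over a time $\epsilon^{-4}$.
Since the integral contains no complex conjugate, ideal fringes are obtained when $v_0$ is real and $\|v_0\|^2=1/2$.
Shifting the carrier phase of the exit pulse by $\vartheta$ replaces $e^{i\tau}$ with $e^{i(\tau-\vartheta)}$.
An oscillator of frequency $\nu$ that supplies this phase therefore brings the fringe frequency down to $|E_b/h-\nu|$.

An explicit family follows from $v=\sqrt{\cos\theta}\,\exp(-\xi x+i\xi^2s)$, with $\xi=e^{-i\theta}$ and $0<\theta\le\pi/4$.
It has $\|v\|^2=\frac12e^{2s\sin2\theta}$, so that
\begin{equation}
g(s)=\frac{\sqrt{\cos\theta}\;e^{(\sin2\theta+i\cos2\theta)s}}{\sqrt{1-\frac12e^{2s\sin2\theta}}},\qquad
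D(s)=-|g(s)|^2\cos\theta.
\label{eq:explicit}
\end{equation}
With an error of at most $4e^{-S\sin2\theta}+o(1)$, the signal is
\begin{equation}
P\simeq1-\tfrac14\left|e^{i\tau}+F(\sigma)\right|^2,\qquad
F(\sigma)=e^{i\theta}\cos\theta\left[(1+2\zeta^2)\,e^{\zeta^2}{\rm erfc}\,\zeta-\frac{2\zeta}{\sqrt\pi}\right],
\label{eq:closed}
\end{equation}
where $\zeta=e^{i(\pi/4-\theta)}\sqrt\sigma$.
The fringes have peak-to-peak amplitude $|F|$ and visibility $2|F|/(3-|F|^2)$.
For $\sigma\to0$ one finds $|F|=\cos\theta$, so $\theta=0.2$ already gives $98\%$ of the largest possible amplitude and a visibility of $96\%$.
For $\sigma\gg1$ one finds $|F|\simeq\cos\theta\,\sigma^{-3/2}/\sqrt\pi$.
These pulses end abruptly.
Result 1 follows by rounding their edges and taking $\theta$ small.

The waveform of the carrier matters.
In Eq.~(\ref{eq:pulse}) the scattering length is sinusoidal, whereas near a resonance a sinusoidal magnetic field makes $1/a$ sinusoidal.
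The latter drive dissociates the dimer by two-photon absorption at the leading-order rate $2|y|^4$.
Over a pulse of length $S/\epsilon^4$ this loss stays finite however weak the drive is.
The field must therefore contain the second harmonic implied by $B-B_{\rm res}\propto1/a(t)$.
Special waveforms that prevent complete ionization of a contact potential were found in Ref.~\cite{Costin}, and a second harmonic was used to suppress loss in Ref.~\cite{Guthmann}.

We next ask whether stronger or differently shaped pulses could do the same job faster.

\textbf{Result 2.}
\emph{Consider any two pulses of length at most $L$, with $L\ge1$, during which $1/a(t)$ is an arbitrary piecewise smooth function.
Then $P(\tau)$ has a limit $P_\infty$ for $\tau\to\infty$, and}
\begin{equation}
|P(\tau)-P_\infty|\le C\,(L/\tau)^{3/2},\qquad P(\tau)\le C\,(L/\beta)^{3/2}.
\label{eq:bounds}
\end{equation}
\emph{The constant $C$ depends neither on the pulses nor on the temperature.}

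Suppose that such pulses satisfy Eq.~(\ref{eq:main}) with $\delta\le1/4$ and $\tau_{\max}\ge4\pi$.
Between $\tau_{\max}/2$ and $\tau_{\max}$ the signal then varies by at least $1/2$ and reaches at least $3/4$.
The two bounds force $L\ge{\rm const}\times\max(\tau_{\max},\beta)$.
The pulse length in Result 1 is thus optimal in both parameters, up to a factor that depends only on the accuracy.

To indicate the scales, take the $^7$Li parameters of Ref.~\cite{Elbaz}: $E_b/h\approx2.54$~MHz, $\hbar/k_BT\approx5.1\,\mu$s, and a relative modulation depth of $2.3\,{\rm G}/8.84\,{\rm G}\approx0.26$.
Equating this depth to the peak value $2\epsilon\sqrt{\cos\theta}$ at $\theta=0.2$ gives $\epsilon\approx0.13$.
The time scale of $F$ is then $0.21$~ms, about forty thermal times, and the envelope rises with a time constant of $0.54$~ms.
Halving the depth lengthens both by a factor of sixteen.

These numbers are estimates from the limiting formula.
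We have not evaluated $C_\delta$ or the corrections at a given $\epsilon$, and we report no measurement or simulation.
Equation~(\ref{eq:P}) describes a dilute, homogeneous gas of independent pairs, so the sequence must be short compared with the collision time, the dimer lifetime and the trap period.
The bias and the light shift must also be controlled to well below $\epsilon^4E_b$, which is $h\times0.75$~kHz in the example.
The narrow character of the $^7$Li resonances, a concern raised in Ref.~\cite{Elbaz}, is not an obstacle in principle, since Result 1 also holds in the two-channel zero-range model.

In conclusion, the conversion efficiency of a thermal gas can be made to oscillate over its entire allowed range at any temperature and for any finite time.
The duration of these fringes is set by the length of the pulses, and temperature only fixes how long the pulses must at least be.
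The dephasing intrinsic to the pair can thus be pushed beyond any given time scale.
This should make it easier to isolate the collisional decoherence that Ref.~\cite{Elbaz} proposed to study.

\clearpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\section*{Supplemental Material}

{\bf Theoretical Model.}
Unlabeled norms are those of $L^2(0,\infty)$.
With $\kappa=1/a$, Eq.~(\ref{eq:model}) is generated by the quadratic form $\int|\partial_ru|^2dr-\kappa(t)|u(0)|^2$, whose domain does not depend on time.
For piecewise smooth $\kappa$ there is therefore a unitary propagator that preserves this domain and solves the equation on it in the weak sense~\cite{Kisynski}.
If a smooth trial function $w$ satisfies the boundary condition at all times, Duhamel's formula gives
\begin{equation}
\|w(t)-U(t,t_0)w(t_0)\|\le\int_{t_0}^t\|(i\partial_{t'}+\partial_r^2)w\|\,dt'.
\label{S:duhamel}
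\end{equation}

Let $\Pi$ project on the continuum of $H$ and put $\rho=e^{-\beta H}\Pi$, so that $0\le\rho\le1$ and $\rho d=0$.
Equation~(\ref{eq:P}) reads $P=\langle U^\dagger d|\rho|U^\dagger d\rangle$.
Both $d$ and $\rho$ are real, and complex conjugation turns $U^\dagger$ into the propagator $U_{\rm rev}$ of the time-reversed sequence.
Hence
\begin{equation}
P=\langle\psi|\rho|\psi\rangle,\qquad\psi=U_{\rm rev}\,d.
\label{S:hole}
\end{equation}
The thermal average thus requires only the evolution of one dimer.
For a mirror-symmetric sequence $U_{\rm rev}=U$.

\medskip
{\bf Derivation of Eq.~(\ref{eq:env}).}
Let $g$ and $D$ be smooth on a finite interval $[s_0,s_1]$.
We call a solution of Eq.~(\ref{eq:env}) \emph{regular} if $c$ is smooth and all derivatives of $v$ in $x$ and $s$ are continuous in $s$ with values in $L^2$.
Define
\begin{equation}
J_t(c,v)=c\,e^{it}d+v_\epsilon,\qquad v_\epsilon(r)=\epsilon\,v(\epsilon^2r).
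\end{equation}
Then $\|v_\epsilon\|=\|v\|$, and $J_t$ has norm at most $\sqrt2$ on $\mathbb C\oplus L^2$.
We claim that for each regular solution $\Psi=(c,v)$, the propagator of the pulse (\ref{eq:pulse}) satisfies
\begin{equation}
\|U(t,t_0)J_{t_0}\Psi(s_0)-J_t\Psi(s)\|=O(\epsilon)
\label{S:approx}
\end{equation}
uniformly for $s=\epsilon^4t\in[s_0,s_1]$, where $s_0=\epsilon^4t_0$.

Take the trial function $w=\sum_{l=-1}^5u_l(r,s)e^{ilt}$.
Write $q_l=u_l(0,s)$ and $p_l=-\partial_ru_l(0,s)$, both being zero for all other $l$.
The defect in the boundary condition is $b(t)=w(0,t)+a(t)\partial_rw(0,t)=\sum_lb_le^{ilt}$, with
\begin{equation}
b_l=q_l-(1+\alpha)p_l-y\,p_{l+1}-y^*p_{l-1}.
\label{S:defect}
\end{equation}
We choose
\begin{equation}
\begin{aligned}
u_1&=\sqrt2\left(c+\tfrac i2\epsilon^4r\,\partial_sc\right)e^{-r},&
u_0&=\epsilon\,(v-\epsilon^2\partial_xv)\big|_{x=\epsilon^2r},\\
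u_l&=l^{-1/2}p_l\,e^{-\sqrt l\,r}\quad(2\le l\le5),\qquad&
u_{-1}&=\frac{y\,p_0}{1+i}\,e^{(i-\epsilon^2)r}.
\end{aligned}
\label{S:ansatz}
\end{equation}
The coefficients $p_2,\dots,p_5$ are fixed by $b_2=\dots=b_5=0$, that is, by
\begin{equation}
(A_l^{-1}+\alpha)\,p_l=-y\,p_{l+1}-y^*p_{l-1},\qquad2\le l\le5.
\end{equation}
For small $\epsilon$ this system is diagonally dominant.
Solving it downward from $l=5$ gives $p_l=O(\epsilon^{l-1})$ and $y\,p_2=-\Sigma\,p_1$, where
\begin{equation}
\Sigma=\frac{|y|^2}{A_2^{-1}+\alpha-A_3|y|^2+O(\epsilon^4)}
=A_2|y|^2+A_2^2(A_3-A_2)|y|^4+O(\epsilon^6).
\end{equation}
Thus $\alpha-\Sigma=\frac12\epsilon^4D+O(\epsilon^6)$.

We check the remaining defects, writing $v'=\partial_xv(0,s)$.
From Eq.~(\ref{S:ansatz}) and $v(0,s)=gc$,
\begin{equation}
q_0=\sqrt2\,yc-\epsilon^3v',\qquad p_0=-\epsilon^3v'+O(\epsilon^5),\qquad
q_1=\sqrt2\,c,\qquad p_1=\sqrt2\,c-\frac{i\epsilon^4}{\sqrt2}\,\partial_sc,
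\end{equation}
and $p_{-1}=(\epsilon^2-i)q_{-1}=O(\epsilon^4)$.
Substitution in Eq.~(\ref{S:defect}) gives
\begin{equation}
\begin{aligned}
b_1&=q_1-p_1-(\alpha-\Sigma)p_1-y^*p_0
=\frac{\epsilon^4}{\sqrt2}\left(i\partial_sc-Dc+g^*v'\right)+O(\epsilon^6)=O(\epsilon^6),\\
b_0&=(q_0-p_0-y\,p_1)-\alpha p_0-y^*p_{-1}=O(\epsilon^5),\\
b_{-1}&=(1+i)q_{-1}-y\,p_0+O(\epsilon^6)=O(\epsilon^6),\\
b_{-2}&=-y\,p_{-1}=O(\epsilon^5),\qquad b_6=-y^*p_5=O(\epsilon^5).
\end{aligned}
\end{equation}
The same orders hold for the $s$-derivatives, so $b$ and $\partial_tb$ are $O(\epsilon^5)$.

Next we apply $i\partial_t+\partial_r^2$ to each term $u_le^{ilt}$.
For $l=0$ the result vanishes.
For $l=1$ the terms containing $\partial_sc$ cancel, because $(\partial_r^2-1)re^{-r}=-2e^{-r}$, and the remainder is $O(\epsilon^8)$.
For $l\ge2$ only $i\epsilon^4e^{ilt}\partial_su_l=O(\epsilon^5)$ survives.
For $l=-1$ we obtain a coefficient $O(\epsilon^6)$ times $e^{(i-\epsilon^2)r}$, whose norm is $O(\epsilon^{-1})$.

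The function $w-b(t)e^{-r^2}$ therefore satisfies the boundary condition exactly, and its residual has norm $O(\epsilon^5)$.
It differs from $J_t\Psi$ by $O(\epsilon)$ in norm.
The time interval has length $O(\epsilon^{-4})$, so Eq.~(\ref{S:duhamel}) proves Eq.~(\ref{S:approx}).

The loss rate quoted in the main text, which the proofs do not use, comes from the same equations.
If $1/a$ is sinusoidal, $a$ contains the additional term $y^2e^{-2it}+{\rm c.c.}$
Then $q_{-1}\simeq y^2p_1/(1+i)$, and the outgoing flux is $2|q_{-1}|^2\simeq2|y|^4|c|^2$.

\medskip
{\bf Extension to All Initial States.}
We first solve the free equation with a prescribed boundary value.
Let $q(s)$ be smooth and zero for $s\le0$, and let it and all its derivatives grow at most at a fixed exponential rate.
In terms of Laplace transforms on a line ${\rm Re}\,z=\gamma\ge1$ beyond this rate, define $V[q]$ by
\begin{equation}
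\widetilde{V[q]}(x,z)=\tilde q(z)\,e^{-x\sqrt{-iz}}.
\label{S:V}
\end{equation}
Here ${\rm Re}\sqrt{-iz}\ge\gamma/(2|z|^{1/2})$, and $\tilde q$ decays faster than any power.
Hence $V[q]$ solves the free equation, has all its derivatives in $L^2$, vanishes for $s\le0$, and equals $q$ at $x=0$.
Its slope at $x=0$ is $-\Lambda q$, where $\Lambda$ multiplies the transform by $\sqrt{-iz}$.

Now shift $s_0$ to zero and extend $g$ and $D$ to smooth functions of compact support.
Take initial data $c=0$ and $v=v_{\rm in}$, with $v_{\rm in}$ smooth and compactly supported in $x>0$.
The function $f(s)=-\partial_x(e^{-iH_0s}v_{\rm in})|_{x=0}$ has bounded derivatives of all orders, and these all vanish at $s=0$.
We set $f=0$ for $s<0$.
With $v=e^{-iH_0s}v_{\rm in}+V[gc]$, Eq.~(\ref{eq:env}) reduces to
\begin{equation}
c(s)=-i\int_0^s\left[g^*f+Dc+g^*\Lambda(gc)\right]ds'.
\label{S:volterra}
\end{equation}
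On functions supported in $s\ge0$ use the norms $\|c\|_\mu^2=\int_{{\rm Re}\,z=\gamma}|z|^{2\mu}|\tilde c|^2|dz|$.
Multiplication by $g$, $g^*$ or $D$ convolves $\tilde c$ with a rapidly decreasing function, so it is bounded in each norm, uniformly in $\gamma\ge1$.
The operator $\Lambda$ costs a factor $|z|^{1/2}$, and the integration gains a factor $|z|^{-1}$.
The linear operator acting on $c$ in Eq.~(\ref{S:volterra}) therefore has norm $O(\gamma^{-1/2})$.
For each $\mu\ge0$ it is a contraction when $\gamma$ is large, and by uniqueness the solutions for different $\mu$ coincide.
Thus $c$ is smooth, and the solution on $[s_0,s_1]$ is regular.

Each of the three stages of our sequence also has a regular solution with $c(s_0)\ne0$.
For the entrance pulse it is the solution (\ref{eq:inverse}), where $v$ is taken smooth in the above sense.
For the dark time, where $g=D=0$, it is $(1,0)$.
The exit pulse has the form (\ref{eq:pulse}) with envelope $g^*(-s)$ and detuning $D(-s)$ on $[0,S]$, and its solution is $(c(-s),v^*(x,-s))$.

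In each stage the initial data of regular solutions are therefore dense in $\mathbb C\oplus L^2$.
By conservation of the norm, Eq.~(\ref{eq:env}) defines an isometric evolution on the whole space.
All operators in Eq.~(\ref{S:approx}) are bounded uniformly in $\epsilon$.
Consequently Eq.~(\ref{S:approx}) holds for every initial state with $o(1)$ in place of $O(\epsilon)$, uniformly on compact sets of initial states.

\medskip
{\bf Derivation of Eqs.~(\ref{eq:signal}) and (\ref{eq:closed}).}
Apply this convergence to the three stages in turn, starting from $(1,0)$.
The dark time maps $v$ to $e^{-iH_0\sigma}v$.
Resetting the clock for the exit pulse multiplies $c$ by $e^{i\tau}$, since $J_\tau(c,v)=J_0(ce^{i\tau},v)$.
For bounded $\sigma$ and any value of this phase, the states that enter and leave the exit pulse lie in compact sets that do not depend on $\epsilon$.
Up to an overall phase we obtain, uniformly in $\tau$,
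\begin{equation}
\psi=c_fe^{iL}d+(v_f)_\epsilon+o(1),\qquad|c_f|^2+\|v_f\|^2=1.
\end{equation}

To take the thermal average, note that $0\le1-\rho\le\max(1,\beta)|H|$ as functions of $H$.
If $v$ is smooth and compactly supported in $x>0$, then $v_\epsilon$ lies in the domain of $H$ and
\begin{equation}
\|(1-\rho)v_\epsilon\|\le\max(1,\beta)\,\epsilon^4\,\|\partial_x^2v\|.
\end{equation}
By density, $\|(1-\rho)v_\epsilon\|$ tends to zero with $\epsilon^4\max(1,\beta)$, uniformly for $v$ in a compact set.
Since $\rho d=0$, Eq.~(\ref{S:hole}) gives
\begin{equation}
P=\|v_f\|^2+o(1)=1-|c_f|^2+o(1).
\end{equation}

It remains to find $c_f$.
At $s=-S$ the designed solution lies within $\eta=\sqrt2\|v(\cdot,-S)\|$ of $(1,0)$, because $(1-c)^2+\|v\|^2=2(1-c)\le2\|v\|^2$.
The state entering the exit pulse is therefore within $\eta$ of $(c(0)e^{i\tau},e^{-iH_0\sigma}v_0)$.
The exit pulse preserves scalar products, and it takes $(c(0),v_0^*)$ to within $\eta$ of $(1,0)$.
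Hence
\begin{equation}
\left|c_f-c(0)^2e^{i\tau}-\int_0^\infty v_0\,e^{-iH_0\sigma}v_0\,dx\right|\le2\eta.
\label{S:cf}
\end{equation}
Both $c_f$ and its approximation have modulus at most one, so their squared moduli differ by at most $4\eta$.
This proves Eq.~(\ref{eq:signal}) with the stated error.
If the exit envelope is multiplied by $e^{-i\vartheta}$, the reversed sequence begins with the pulse designed for $e^{i\vartheta}v$.
The integral in Eq.~(\ref{S:cf}) then acquires the factor $e^{i\vartheta}$, which is the phase shift stated in the main text.

For the explicit family, $c(0)^2=1/2$, and the sine transform of $e^{-\xi x}$ is $\sqrt{2/\pi}\,k/(k^2+\xi^2)$.
Twice the integral in Eq.~(\ref{eq:signal}) is thus
\begin{equation}
F(\sigma)=\frac{4\cos\theta}{\pi}\int_0^\infty\frac{k^2e^{-i\sigma k^2}}{(k^2+\xi^2)^2}\,dk
=\frac{4\cos\theta}{\pi}\left(1+\frac\xi2\,\partial_\xi\right)\int_0^\infty\frac{e^{-i\sigma k^2}}{k^2+\xi^2}\,dk.
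\end{equation}
The last integral equals $(\pi/2\xi)\,e^{\zeta^2}{\rm erfc}\,\zeta$ with $\zeta=\xi\sqrt{i\sigma}$, and differentiation gives Eq.~(\ref{eq:closed}).
For large $\zeta$ the bracket in that equation behaves as $\zeta^{-3}/\sqrt\pi$.

\medskip
{\bf Proof of Result 1.}
We first round the edges of the explicit solution $v^{(1)}=\sqrt{\cos\theta}\,\exp(-\xi x+i\xi^2s)$, which is defined for all real $s$.
Let $\chi(s)$ rise smoothly from $0$ for $s\le0$ to $1$ for $s\ge1$, and put $v^{(2)}=V[\chi\,v^{(1)}(0,\cdot)]$.
The difference $v^{(1)}-v^{(2)}$ vanishes at $x=0$ for $s\ge1$.
Its norm is constant there, and hence bounded for all $s$.
Therefore
\begin{equation}
v^{(3)}(x,s)=e^{-i\xi^2S}\,v^{(2)}(x,s+S)
\end{equation}
vanishes for $s\le-S$, and at fixed $\theta$ it differs from $v^{(1)}$ by $O(e^{-S\sin2\theta})$ in norm, uniformly in $s$.
For $M>1$ and $-S\le s\le0$ define
\begin{equation}
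v(x,s)=v^{(3)}(x,s)-v^{(3)}(Mx,M^2s).
\end{equation}
The second term also solves the free equation, and its norm is $O(M^{-1/2})$.
Now $v(\cdot,-S)=0$ and $v(0,0)=0$.
Thus $g$ and $D$ vanish at both ends of the pulse, and the error in Eq.~(\ref{eq:signal}) is only $o(1)$.

Choose $\theta$ small, and then $S$ and $M$ large, so that $\|v\|<1$ throughout and $\|v_0-e^{-x}\|\le\delta/20$.
Since $\|e^{-x}\|^2=1/2$, both $c(0)^2$ and $\int v_0^2\,dx$ are within $\delta/10$ of $1/2$.
Choose $\sigma_0>0$ such that $\|(e^{-iH_0\sigma}-1)v_0\|\le\delta/20$ for $0\le\sigma\le\sigma_0$.
For these $\sigma$, the amplitude in Eq.~(\ref{eq:signal}) is within $\delta/4$ of $(e^{i\tau}+1)/2$.
The right-hand side of that equation is then within $\delta/2$ of $\sin^2(\tau/2)$.

Finally, choose $\sigma_1>0$ such that the $o(1)$ error is below $\delta/2$ whenever $\sigma\le\sigma_0$ and $\epsilon^4\max(1,\beta)\le\sigma_1$.
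All these choices depend only on $\delta$.
Since $\epsilon^4=S/L$, Eq.~(\ref{eq:main}) holds with $C_\delta=S/\min(\sigma_0,\sigma_1)$.
\hfill$\square$

\medskip
{\bf Proof of Result 2.}
Here $C$ denotes absolute constants, and shorter pulses are padded to length $L$.
Let $u$ be a normalized solution in the form domain, and define the source $j(t)=[\kappa(t)-1]\,u(0,t)$.
For any real $w$ in the domain of $H$, the weak equation reads
\begin{equation}
i\frac{d}{dt}\langle w|u\rangle=\langle Hw|u\rangle-w(0)\,j(t).
\label{S:weak}
\end{equation}

The first step bounds the source without reference to the pulse strength.
Take $w=(1-r)\,\chi(2-r/\sqrt L)$, which is the zero-energy scattering solution cut off at $r\sim\sqrt L$.
It has $w(0)=1$, $\|w\|\le CL^{3/4}$ and $\|Hw\|\le CL^{-1/4}$.
Multiply Eq.~(\ref{S:weak}) by a smooth function $f(t)$ and integrate by parts over one pulse.
Since $\|u\|=1$,
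\begin{equation}
\left|\int f(t)\,j(t)\,dt\right|\le CL^{3/4}\left(\sup|f|+L\sup|\partial_tf|\right).
\label{S:source}
\end{equation}

The second step bounds the overlap of the emitted waves.
Let $W_1$ and $W_2$ be the propagators of the two pulses of the reversed sequence, in the interaction picture of $H$, and put $B_i=\Pi(W_i-1)$.
The continuum states of $H$ are $\phi_k=\sqrt{2/\pi}\,(\sin kr-k\cos kr)/\sqrt{1+k^2}$.
Projecting the weak equation on them gives
\begin{equation}
\langle\phi_k|B_iu\rangle=i\phi_k(0)\int e^{ik^2t}j(t)\,dt,
\end{equation}
where $j$ is the source generated from the incoming state $u$ during pulse $i$.
For two incoming states $u$ and $u'$ it follows that
\begin{equation}
\langle B_iu|\rho|B_{i'}u'\rangle=\iint j^*(t)\,K\big(\beta+i(t-t')\big)\,j'(t')\,dt\,dt',\qquad
K(z)=\frac2\pi\int_0^\infty\frac{k^2e^{-zk^2}}{1+k^2}\,dk.
\label{S:kernel}
\end{equation}
Rotate the $k$ contour to $\arg k=-\frac12\arg z$, where $|1+k^2|\ge1$.
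The derivatives of $K$ then obey
\begin{equation}
|K^{(l)}(z)|\le\pi^{-1}\,\Gamma(l+\tfrac32)\,|z|^{-l-3/2},\qquad{\rm Re}\,z>0.
\end{equation}
Apply Eq.~(\ref{S:source}) to both time integrals in Eq.~(\ref{S:kernel}).
If $|z|\ge Z\ge L$ on the whole domain of integration, the overlap is at most
\begin{equation}
CL^{3/2}\sum_{l=0}^2L^lZ^{-l-3/2}\le C\,(L/Z)^{3/2}.
\end{equation}
We may always take $Z=\beta$.
For different pulses we may take $Z=\tau$, and then also let $\beta\to0$.
By density of the form domain,
\begin{equation}
\|B_i^\dagger\rho B_i\|\le C(L/\beta)^{3/2},\qquad
\|B_2^\dagger\rho B_1\|+\|B_2^\dagger B_1\|\le C(L/\tau)^{3/2}.
\label{S:ops}
\end{equation}
When $\beta<L$ or $\tau<L$, the corresponding inequality is trivial because $\|B_i\|\le2$.

The last step inserts these bounds in Eq.~(\ref{S:hole}).
Free evolution commutes with $\rho$, so we may use $\psi=W_2W_1d$.
The identity $\Pi\psi=B_2W_1d+B_1d$ and the first part of Eq.~(\ref{S:ops}) give $P\le C(L/\beta)^{3/2}$.
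For the other bound write $W_1d=c_1d+B_1d$.
Unitarity implies $(W_2-1)\Pi=-W_2B_2^\dagger$, so that
\begin{equation}
\Pi\psi=c_1B_2d+B_1d-\Pi W_2B_2^\dagger B_1d.
\end{equation}
The second part of Eq.~(\ref{S:ops}) now gives
\begin{equation}
\left|P-|c_1|^2\langle B_2d|\rho|B_2d\rangle-\langle B_1d|\rho|B_1d\rangle\right|\le C(L/\tau)^{3/2}.
\end{equation}
Delaying the second pulse conjugates $B_2$ with $e^{iH\tau}$, which leaves both subtracted terms unchanged.
Their sum is $P_\infty$.
\hfill$\square$

The exponent of $L/\tau$ cannot be increased.
For a large $\sigma$, take the pulse (\ref{eq:explicit}) with $S=2\ln\sigma/\sin2\theta$ and let $\epsilon\to0$.
By Eq.~(\ref{eq:closed}), $P$ varies over one period near $\tau=\sigma/\epsilon^4$ by at least $|F(\sigma)|-8\sigma^{-2}-o(1)$, which is of order $\sigma^{-3/2}$.
Meanwhile $L/\tau$ is of order $\sigma^{-1}\ln\sigma$.

\medskip
{\bf Narrow Resonances.}
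In the two-channel zero-range model with width parameter $R^*>0$~\cite{Petrov}, the boundary condition is $u=-a(t)(\partial_ru+iR^*\partial_tu)$ at $r=0$.
The closed-channel amplitude is $\sqrt{R^*}\,u(0,t)$, and the conserved squared norm is $\|u\|^2+R^*|u(0)|^2$.
Choose the unit of length so that the binding energy is again $1$.
The undriven scattering length is then $a_*=1/(1+R^*)$, and $d=\mathcal Ne^{-r}$ with $\mathcal N^{-2}=\frac12+R^*$.
In place of Eq.~(\ref{eq:pulse}) take
\begin{equation}
\begin{split}
a(t)&=a_*\left(1+\alpha+ye^{-it}+y^*e^{it}\right),\qquad y=\epsilon g/\mathcal N,\\
\alpha&=A_2|y|^2+A_2^2(A_3-A_2)|y|^4+\frac{a_*\epsilon^4D}{\mathcal N^2},\qquad
A_l^{-1}=1-\frac{1+R^*}{\sqrt l+lR^*}.
\end{split}
\end{equation}
Let $p_l$ now denote the harmonics of $-a_*(\partial_r+iR^*\partial_t)w$ at $r=0$, so that Eq.~(\ref{S:defect}) is unchanged.
In Eq.~(\ref{S:ansatz}) replace $\sqrt2$ by $\mathcal N$, $\epsilon^2\partial_xv$ by $a_*\epsilon^2\partial_xv$, $l^{-1/2}$ by $1-A_l^{-1}$, and $1+i$ by $1+a_*(i+R^*)$.
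For $l\ne1$, the slow time derivative adds only $O(\epsilon^5)$ to $p_l$.
One finds $q_1-p_1=i\epsilon^4a_*\partial_sc/\mathcal N$ and $p_0=-a_*\epsilon^3v'+O(\epsilon^5)$, so that
\begin{equation}
b_1=\frac{a_*\epsilon^4}{\mathcal N}\left(i\partial_sc-Dc+g^*v'\right)+O(\epsilon^5).
\end{equation}
All other defects are $O(\epsilon^5)$ as before.
The defect $b$ now enters Duhamel's formula directly, as a residual of size $|b|/(a\sqrt{R^*})$ in the closed channel, so no subtraction is needed.
Equation~(\ref{S:approx}) thus holds with the same envelope equations (\ref{eq:env}).
The rest of the argument is unchanged, and Result 1 follows with a constant $C_\delta$ that also depends on $R^*$.

\end{document}
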